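\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{step}{Step}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Perfect sets of Euler tours in graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected $2k$-regular graph or $k$-regular digraph has a perfect set of Euler tours whenever each of its transitions can be bypassed by a cycle of length at most $ck$, where $c>0$ is an absolute constant. This is best possible up to the value of $c$. It yields a characterisation of the simple regular graphs and digraphs of order at most $ck^2/10$ that have a perfect set, and a Hamilton decomposition of every Kautz digraph of large degree.
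\end{abstract}
\maketitle

\section{Introduction}

A \emph{transition} of a graph is a pair of half-edges at a common vertex. In a digraph, one of the two must enter the vertex and the other must leave it. A set of Euler tours is \emph{perfect} if every transition is used by exactly one of the tours. For a digraph, this is the same as a Hamilton decomposition of the line digraph. For a simple graph, a perfect set gives a Hamilton decomposition of the line graph.

Kotzig asked whether complete graphs of odd order have perfect sets. Heinrich and Verrall \cite{HV} proved that they do, and Verrall \cite{V} treated complete graphs of even order with a doubled perfect matching. Behind these results lies the following question.

\begin{prob}\label{p:main}
Which regular graphs and digraphs have a perfect set of Euler tours?
\end{prob}

Jackson \cite{J} answered it for $4$-regular graphs. In higher degrees, the published positive answers that we know concern particular, highly symmetric families. For instance, Barth, Bond and Raspaud \cite{BBR} treated the complete symmetric digraph of prime degree. The published general bounds, due to Jackson and Wormald \cite{JW} for graphs and to Fleischner and Jackson \cite{FJ} for digraphs, give about half of the required number of tours. Bryant, Herke, Maenhaut and Smith \cite{BHMS} decomposed the line graph of every Hamiltonian regular graph of even degree into Hamilton cycles, but these cycles need not come from Euler tours.

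There is one obvious obstruction. A transition is \emph{separating} if its two edges form an edge cut, and no Euler tour can use such a transition when all degrees are at least four. Jackson asked whether excluding separating transitions guarantees a Hamilton decomposition of the line graph. Bryant, Maenhaut and Smith \cite{BMS} showed that it does not.

Our main theorem says that a quantitative form of Jackson's condition suffices, even for a perfect set. A \emph{bypass} of a transition is a cycle of the underlying undirected multigraph that contains exactly one of its two half-edges. Every non-separating transition has a bypass.

\begin{theorem}\label{t:main}
There is a constant $c>0$ with the following property. Let $G$ be a connected $2k$-regular graph or a connected $k$-regular digraph. If every transition of $G$ has a bypass of length at most $ck$, then $G$ has a perfect set of Euler tours.
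\end{theorem}

There is no restriction on the order of $G$. For simple graphs and digraphs of order up to a constant times $k^2$, we obtain a complete answer to Problem~\ref{p:main}.

\begin{theorem}\label{t:char}
Let $G$ be a connected simple $2k$-regular graph or $k$-regular digraph with at most $ck^2/10$ vertices. Then $G$ has a perfect set of Euler tours if and only if it has no separating transition.
\end{theorem}

Only the constants can be improved: Theorem~\ref{t:main} fails with $6k$ in place of $ck$, and Theorem~\ref{t:char} fails on $2k(2k+1)$ vertices.

Our second application concerns the Kautz digraphs, which are the iterated line digraphs of complete symmetric digraphs. Their arc-disjoint Hamilton cycles are studied in \cite{BBR} and, as orthogonal Kautz sequences, in \cite{CSM}.

\begin{theorem}\label{t:fam}
For all sufficiently large $k$, the following have perfect sets of Euler tours:
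\begin{itemize}
\item every connected simple $2k$-regular Cayley graph, and every connected simple $k$-regular Cayley digraph, of a finite abelian group;
\item the line digraph of every connected loopless $k$-regular digraph.
\end{itemize}
Moreover, every Kautz digraph of degree $k$ has a Hamilton decomposition.
\end{theorem}

The constant $c$ is very small, so we obtain nothing for small degrees. Problem~\ref{p:main} also remains open for graphs whose bypasses are long.

The proof is built on the safe colour switchings of Erde, Lehner and Pitz \cite{ELP}, who in turn credit the switching of squares to Liu \cite{L}. A switching merges two cycles in one colour, and does no harm to a second colour because the new edges cross on its cycle. In a Cayley graph the squares are supplied by the group. Here we have to plant them, and we use three colours so that the device also works in digraphs. Rerouting tours one vertex at a time goes back to \cite{FJ,JW}. The reservation and absorption scheme of Section~\ref{s:ext} is in the spirit of \cite{FKL,KO}.

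Section~\ref{s:pre} contains notation and the switching tools. In Section~\ref{s:high} we state the \emph{Extension Lemma} and deduce Theorem~\ref{t:main} from it. The lemma is proved in Section~\ref{s:ext}. Section~\ref{s:app} contains the applications and the extremal example, and Section~\ref{s:open} some open problems.

\section{Notation and preliminaries}\label{s:pre}

Graphs and digraphs are finite, and may have loops and parallel edges. Throughout, $n=2k$ is large, $K$ is either $K_n$ or $K_{k,k}$, and $d\in\{n-1,k\}$ is the degree of $K$. We call the vertices of $K$ \emph{points}, and write $V$ for the set of points. If $K=K_{k,k}$, its sides are $L$ and $R$; otherwise $L=R=V$.

For a matching $M$, we write $M(x)$ for the partner of $x$. Unions of matchings are multigraphs, so a common edge is a cycle of length two. Let $M,T$ be matchings in $K$ with $V(T)\subseteq V(M)$. We call $T$ \emph{$M$-Hamiltonian} if $M\cup T$ is a single cycle, and \emph{$M$-acyclic} if $M\cup T$ has no cycle. In the acyclic case, the components of $M\cup T$ are paths, and their ends are the \emph{free} points $V(M)\setminus V(T)$. Pairing the two ends of each path gives a matching $M/T$ of $K$. If $T'$ is $(M/T)$-Hamiltonian, then $T\cup T'$ is $M$-Hamiltonian.

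The half-edges and transitions at a vertex $v$ of $G$ form a copy $K_v$ of $K$. Choosing a perfect matching $T(v)$ of every $K_v$ partitions the edges of $G$ into closed trails, which we call \emph{circuits}. The \emph{return matching} $M(v)$ pairs each half-edge $x$ at $v$ with the half-edge through which the circuit leaving by $x$ first comes back to $v$. It is a perfect matching of $K_v$ and does not depend on $T(v)$. The circuits through $v$ correspond to the cycles of $M(v)\cup T(v)$. Thus, if every circuit visits $v$, replacing $T(v)$ by any $M(v)$-Hamiltonian matching produces an Euler tour.

We use the Chernoff--Hoeffding bounds for independent and hypergeometric variables \cite{JLR}. We also use the sequential form: if the conditional probabilities of a sequence of events always sum to at most $a$, then at least $2a$ of them occur with probability at most $e^{-a/3}$. Our one deep tool is the following theorem of Barber, K\"uhn, Lo, Osthus and Taylor, which relies on a result of Bowditch and Dukes \cite{BD}.

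\begin{theorem}[{\cite[Theorem 1.2]{BKLOT}}]\label{t:tri}
Let $p$ be sufficiently large, and consider a tripartite graph with classes of size $p$. Suppose that each vertex has the same number of neighbours in the two other classes, and that this number is at least $0.99p$. Then the graph decomposes into triangles.
\end{theorem}

\begin{lemma}\label{l:join}
Let $T$ be $M$-acyclic. Let $B_1,\dots,B_q$ be vertex-disjoint bipartite graphs on free points, where $B_b$ has two classes of size $m_b$ and minimum degree greater than $3m_b/4$. Then there are perfect matchings $N_b$ of the $B_b$ such that every cycle of $M\cup T\cup\bigcup_bN_b$ that uses an edge of $N_b$ uses all of $N_b$.
\end{lemma}

\begin{proof}
Perfect matchings exist by Hall's theorem. Choose them to minimise the number of cycles. Call $xy,x'y'\in N_b$, with $x,x'$ in the same class, compatible if $xy',x'y\in B_b$. Each edge of $N_b$ is compatible with more than $m_b/2$ edges, itself included. So if a cycle contains some but not all of $N_b$, there is a compatible pair with exactly one edge on this cycle. Replacing the pair by $xy',x'y$ merges the cycle with another component, a contradiction.
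\end{proof}

\begin{cor}\label{c:comp}
Let $T$ be $M$-acyclic, and let $B\subseteq K$ have maximum degree at most $n/100$. Let $F$ be a set of at least $n/2$ free points such that $K[F]$ has a perfect matching. Then $F$ has a perfect matching $N\subseteq K-B$ such that every cycle of $M\cup T\cup N$ contains $N$. If $F$ consists of all free points, then $T\cup N$ is $M$-Hamiltonian.
\end{cor}

\begin{proof}
Split $F$ into equal halves contained in $L$ and $R$, and apply Lemma~\ref{l:join}.
\end{proof}

\begin{defn}[Switchers]
Let $M_j,M_h,M_{h'}$ be matchings associated with colours $j,h,h'$. The \emph{cluster} of a point $x$ is $\{x,M_j(x),M_h(x),M_{h'}(x)\}$. A \emph{switcher} with \emph{main colour} $j$ and \emph{helpers} $h,h'$ has points $a_1,\dots,a_4\in L$ and $b_1,\dots,b_5\in R$ with disjoint clusters. It has ten edges coloured as in the middle column below, and \emph{flipping} it means recolouring them as in the last column.
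\[
\begin{array}{c|l|l}
j & a_1b_1,\ a_2b_2 & a_1b_2,\ a_2b_1\\
h & a_1b_2,\ a_2b_3,\ a_3b_4,\ a_4b_5 & a_1b_3,\ a_2b_2,\ a_3b_5,\ a_4b_4\\
h' & a_1b_3,\ a_2b_1,\ a_3b_5,\ a_4b_4 & a_1b_1,\ a_2b_3,\ a_3b_4,\ a_4b_5
\end{array}
\]
It also has six \emph{links}, which are never recoloured. A link $x\sim y$ in colour $i$ is the edge $M_i(x)M_i(y)$, coloured $i$. The links are $b_2\sim a_3$, $b_4\sim a_2$, $b_3\sim a_4$ in colour $h$, and $b_3\sim a_3$, $b_5\sim a_2$, $b_1\sim a_4$ in colour $h'$.
\end{defn}

Read $x\sim y$ as the path $x,M_i(x),M_i(y),y$. Flipping has the following effect on the helpers:
\begin{align*}
h&:\quad a_1b_2\sim a_3b_4\sim a_2b_3\sim a_4b_5\quad\text{becomes}\quad a_1b_3\sim a_4b_4\sim a_2b_2\sim a_3b_5,\\
h'&:\quad a_1b_3\sim a_3b_5\sim a_2b_1\sim a_4b_4\quad\text{becomes}\quad a_1b_1\sim a_4b_5\sim a_2b_3\sim a_3b_4.
\end{align*}
Each path keeps its ends and its set of points. So \emph{a flip is safe}: it preserves a $1$-factorisation and keeps Hamiltonian helpers Hamiltonian, while it switches a square in the main colour.

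\begin{lemma}\label{l:plant}
Let $Z$ be a set of at most $n/100$ points containing every point missed by one of $M_j,M_h,M_{h'}$, and let $B\subseteq K$ have maximum degree at most $n/1000$. Assign distinct \emph{anchors} in $Z$ to some of the symbols $a_1,a_2,b_1,b_2$, using points of $L$ for $a_1,a_2$ and points of $R$ for $b_1,b_2$. Then $K-B$ contains a switcher whose clusters avoid $Z$, together with the edge from $M_j(x)$ to the anchor of $x$ for each anchored $x$.
\end{lemma}

\begin{proof}
Choose the nine points in turn. Require each new cluster to avoid $Z$ and the earlier clusters, and to send no edge of $B$ to the anchors or the earlier clusters. This excludes at most $4(n/100+32+36n/1000)<n/2$ points. The six links join six different pairs of clusters and avoid the nine points themselves, so all the edges involved are distinct.
\end{proof}

When we use this lemma, we give the edges to the anchors the main colour.

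\section{The Extension Lemma and a high-level proof of Theorem~\ref{t:main}}\label{s:high}

We want a $1$-factorisation $T_0(v),\dots,T_{d-1}(v)$ of every $K_v$ such that each colour forms an Euler tour. The following lemma solves this problem at a single vertex, provided no uncoloured transition is forbidden to too many colours.

\begin{lemma}[Extension Lemma]\label{l:ext}
There is $\eps>0$ such that the following holds for every $\Delta$ and all sufficiently large $k$. Let $M_0,\dots,M_{d-1}$ be perfect matchings of $K$, and let $H_0,\dots,H_{d-1}$ be edge-disjoint matchings, at most $\Delta$ of which are perfect. Call $i$ \emph{open} if $H_i$ is not perfect. Suppose that
\begin{itemize}
\item each open $H_i$ is $M_i$-acyclic and has at most $\eps n$ edges, and the union of the open $H_i$ is a matching;
\item each edge outside $\bigcup_iH_i$ lies in $M_i/H_i$ for at most $3d/5$ open colours $i$.
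\end{itemize}
Then $K$ has a $1$-factorisation $(T_i)$ with $H_i\subseteq T_i$ for all $i$, such that $T_i$ is $M_i$-Hamiltonian for every open $i$.
\end{lemma}

We deduce that a few colours can be changed almost at will, as long as a graph of bounded degree is respected.

\begin{lemma}\label{l:pin}
There is a constant $\Delta_0$ such that the following holds for every $r$ and all sufficiently large $k$. Let $(T_i)$ be a $1$-factorisation of $K$ such that $T_i$ is $M_i$-Hamiltonian for all $i\ne0$. Then there is a graph $P\subseteq K$ of maximum degree at most $\Delta_0$ with the following property.

Let $J\ni0$ be a set of at most $r$ colours. Let $T'_j$ $(j\in J)$ be edge-disjoint perfect matchings with $P\cap\bigcup_{j\in J}T'_j=P\cap\bigcup_{j\in J}T_j$. Then they extend to a $1$-factorisation $(T'_i)$ such that $T'_i$ is $M_i$-Hamiltonian for all $i\notin J$.
\end{lemma}

\begin{proof}
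Given a set $S$ of edges, say that a colour $i\ne0$ \emph{blocks} $xy$ if $x$ and $y$ are the ends of a path component of $M_i\cup(S\cap T_i)$. Start with $S=\emptyset$. As long as some edge outside $S$ is blocked by more than $3d/5$ colours, add it to $S$.

The set $S$ remains a matching. Indeed, suppose that $xy'$ is the first added edge to meet an earlier one, say $xy$. Every colour that blocked $xy$ when it was added still does so, except possibly the colour of $xy$. None of these colours blocks $xy'$, so at most $2d/5+1$ colours do, a contradiction.

Call $i\ne0$ \emph{big} if $|S\cap T_i|>\eps n$. There are fewer than $1/\eps$ big colours. Let $P$ be the union of $S$ and the classes $T_i$ of all big colours, and let $\Delta_0=\lceil1/\eps\rceil+1$. Given $J$, apply Lemma~\ref{l:ext} with $H_i=T'_i$ for $i\in J$, with $H_i=T_i$ for big $i\notin J$, and with $H_i=S\cap T_i$ otherwise. By the assumption on $P$, these matchings are disjoint and cover $S$. The last hypothesis of Lemma~\ref{l:ext} therefore holds by the choice of $S$.
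\end{proof}

We call the edges of $P$ \emph{pinned}. A colour is \emph{crowded} if it has at least $k/1000$ pinned edges, so at most $1000\Delta_0$ colours are crowded.

The difficulty in using Lemma~\ref{l:pin} is that recolouring at one vertex changes the return matchings, and hence the pinned edges, at all other vertices in an uncontrolled way. We overcome this by planting many switchers in advance. We decide which to flip only after the last such change.

\begin{proof}[Proof of Theorem~\ref{t:main} given Lemma~\ref{l:ext}]
Let $q=2000\Delta_0$ and $r=1+3q(2\Delta_0+2)$. Choose $c\le1/(2000\Delta_0)$ so small that $ck\ge1$ forces $k$ to be large enough for what follows. A \emph{colouring} is a $1$-factorisation $(T_i(v))$ of every $K_v$. It is \emph{good} if every colour other than $0$ forms an Euler tour. We write $M_i(v)$ for the return matchings of colour $i$.

Good colourings exist. Start with $d-1$ arbitrary Euler tours, and treat the vertices one at a time. At a vertex $v$, the transitions lying in more than $3d/5$ of the current return matchings form a matching. Extend it to a perfect matching $H_0$, and apply Lemma~\ref{l:ext} with all other $H_i$ empty. The $d-1$ tours remain tours, and $K_v$ is now $1$-factorised.

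Take a good colouring in which colour $0$ has as few circuits as possible, and suppose it has more than one. Since $G$ is connected, some vertex $v$ lies on two of them. One of these has at most $k/2$ transitions at $v$. Let $e$ be one such transition, and let $E'$ be a set of $2\Delta_0+1$ transitions of colour $0$ at $v$ on other circuits.

For each $f\in E'\cup\{e\}$, fix a bypass of length at most $ck$. Write $f=xy$, where $x$ is on the bypass, and let $z$ be the other half-edge of the bypass at $v$. A \emph{team for $f$} is a non-zero \emph{main} colour $j$, either on its own or with two non-zero helpers and a switcher at a vertex other than $v$. We require that after flipping the switcher, if there is one,
\begin{enumerate}
\item the helpers are Euler tours, and every circuit of colour $j$ visits $v$;
\item deleting from $T_j(v)$ its edges at $x,y,z$ and adding $f$ gives an $M_j(v)$-acyclic matching.
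\end{enumerate}
Whether some colours form a team depends only on the transitions of those colours.

\begin{claim}\label{cl:team}
Let $J_0\ni0$ be a set of at most $r-3$ colours, and let $f\in E'\cup\{e\}$. Then any good colouring with the given colour $0$ can be changed, without altering the colours in $J_0$, into a good colouring that has a team for $f$ disjoint from $J_0$.
\end{claim}

Apply Lemma~\ref{l:pin} at each vertex $w\ne v$ of the bypass, obtaining graphs $P_w$. Choose a colour $j\notin J_0$ such that $xz,yz\notin T_j(v)$ and such that, at each of these vertices $w$,
\begin{itemize}
\item $j$ is not crowded, and
\item the transitions of colour $j$ at the two half-edges of the bypass are not pinned.
\end{itemize}
This excludes at most $r+2+1002\Delta_0ck<k$ colours.

Let $\tau_x,\tau_y,\tau_z$ be the transitions of colour $j$ at $x,y,z$. They are distinct. Cutting the tour of colour $j$ at $\tau_x$ and $\tau_y$ leaves two trails: a trail $W$ starting with $x$, and a trail $W'$.

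Suppose first that the edge of $z$ lies in $W$. Then, starting from $x$, the trail $W$ reaches $\tau_z$ before $\tau_y$. So after deleting $\tau_x,\tau_y,\tau_z$ from the cycle $M_j(v)\cup T_j(v)$, the points $x$ and $y$ lie on different paths. Hence $j$ is a team on its own.

Otherwise, the bypass passes from an edge of $W$ to an edge of $W'$ at some vertex $w\ne v$. By the choice of $j$, both $W$ and $W'$ contain an unpinned transition at $w$. Choose two further colours $h,h'\notin J_0$ that are not crowded at $w$. For $i\in\{j,h,h'\}$ put
\[
H_i=T_i(w)\cap P_w,\qquad \bar M_i=M_i(w)/H_i .
\]
The edges of $\bar M_j$ represent the segments into which the unpinned transitions at $w$ cut the tour. So $\tau_x$ and $\tau_y$ lie in segments represented by different edges $\ell_x\rho_x$ and $\ell_y\rho_y$ of $\bar M_j$, where $\ell_x,\ell_y\in L$ and $\rho_x,\rho_y\in R$.

Apply Lemma~\ref{l:plant} to the matchings $\bar M_i$. Let $Z$ consist of these four points and the points covered by the $H_i$, and let $B$ be the union of $P_w$ and the classes $T_i(w)$ with $i\in J_0$. Anchor $b_1,a_1,b_2$ at $\rho_x,\ell_y,\rho_y$, respectively. In colour $j$ we obtain the path
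\[
\ell_x,\ \rho_x,\ \bar M_j(b_1),\ b_1,\ a_1,\ \bar M_j(a_1),\ \ell_y,\ \rho_y,\ \bar M_j(b_2),\ b_2,\ a_2,\ \bar M_j(a_2).
\]
By Corollary~\ref{c:comp}, extend the three colours in turn to disjoint $\bar M_i$-Hamiltonian matchings avoiding $B$, and put back the $H_i$. Lemma~\ref{l:pin}, with $J=J_0\cup\{j,h,h'\}$, completes this to a good colouring.

Flipping the switcher would split colour $j$ into exactly two circuits, one containing $\tau_x$ and the other containing $\tau_y$. After the flip, deleting $\tau_x,\tau_y$ and adding $xy$ would therefore leave a single path. So $j,h,h'$ form a team, and the claim follows.

\medskip
By repeated use of Claim~\ref{cl:team}, we may assume that there are $q$ teams for each $f\in E'\cup\{e\}$, with all teams disjoint. Only now apply Lemma~\ref{l:pin} at $v$, obtaining a graph $P$.

Write $e=\ell\rho$ with $\ell\in L$ and $\rho\in R$. Since $|E'|>2\Delta_0$, there is $e'=\ell'\rho'\in E'$, with $\ell'\in L$, such that neither $\ell\rho'$ nor $\ell'\rho$ is pinned. For each $f\in\{e,e'\}$, choose a team for $f$ such that
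\begin{itemize}
\item it contains neither the colour of $\ell\rho'$ nor that of $\ell'\rho$;
\item its main colour is not crowded at $v$, and has no pinned edge at the points $x,y,z$ associated with $f$.
\end{itemize}
This excludes at most $2+1003\Delta_0<q$ teams. Flip the switchers of the two chosen teams, if they have any. No colour outside these teams is affected.

In colour $0$, replace $e,e'$ by $\ell\rho',\ell'\rho$. This merges two circuits. If $j$ is the main colour of the team for $f$, then $(T_j(v)\cap P)\cup\{f\}$ is $M_j(v)$-acyclic by (2). By Corollary~\ref{c:comp}, we can extend these two matchings in turn to Hamiltonian ones. We choose the added edges to avoid $P$, the edges $e,e'$, the new class of colour $0$, the classes of the helpers, and one another. By (1), both main colours are now Euler tours.

Let $J$ consist of $0$ and the two teams. Together, the colours in $J$ use the same pinned edges at $v$ as before. So Lemma~\ref{l:pin} completes them to a good colouring in which colour $0$ has fewer circuits. This contradiction proves the theorem.
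\end{proof}

\section{Proof of the Extension Lemma}\label{s:ext}

\subsection{Standing assumptions}
Regard the edges of $\bigcup_iH_i$ as already coloured. From now on, for each open colour $i$, we write $M_i$ for $M_i/H_i$ and put $V_i=V(M_i)$. We must partition the uncoloured edges into $M_i$-Hamiltonian matchings, one for each open colour.

Each point is missed by at most one $V_i$. Call an open colour \emph{quiet} if $|H_i|\le10$. At least $0.9d$ colours are quiet.

Let $t=10^8$, $Q=t^2+1$ and $\beta=40/t$, and choose constants
\[
\eps\ll\theta\ll\mu\ll1/t
\]
from right to left. Asymptotic notation refers to $n\to\infty$, with these constants and $\Delta$ fixed. Put
\begin{gather*}
p=p_1=\dots=p_t=\lfloor k/Q\rfloor,\qquad p_0=k-t^2p=p+O(1),\\
s=\lfloor\mu n\rfloor,\qquad \sigma=\lfloor s-\theta(d-p)+2\eps n\rfloor .
\end{gather*}
Note that $0<\sigma\le s$.

\subsection{Outline of the proof}
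We reserve $Q$ complete bipartite graphs, called blocks, which partition the points. A few \emph{absorbing} colours are built in advance outside some of the blocks, as unions of paths tied together by switchers. The \emph{ordinary} colours then use almost all edges outside the blocks, and the \emph{cover} colours use the rest. Theorem~\ref{t:tri} distributes the remaining block edges among the absorbing colours. We cannot control the cycles that this creates, but we can merge them by flipping switchers.

\subsection{Choosing the blocks}

\begin{step}\label{st:blocks}
There is a partition of $V$ into sets $U_0,\dots,U_t$, where $U_0$ consists of one \emph{block} and each other $U_g$ is partitioned into $t$ blocks. A block in $U_g$ consists of two \emph{parts} $X\subseteq L$ and $Y\subseteq R$ of size $p_g$. There are also disjoint sets $C,A_0,\dots,A_t$ of quiet colours, with $|C|=s$ and $|A_g|=p_g$, such that the following hold.
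\begin{enumerate}
\item[(P1)] Each uncoloured edge lies in $M_i$ for at most $3s/4$ colours $i\in C$.
\item[(P2)] Call $(x,j)\in U_g\times A_g$ \emph{bad} if $M_j(x)\in U_g$. Each point is in at most $\beta p$ bad pairs, and each colour forms at most $\beta p$ bad pairs with the points of any one part.
\end{enumerate}
\end{step}

\begin{proof}
Give each edge the weight $w(xy)=|\{i\text{ open}:xy\in M_i\}|/d$, so that the total weight at each point is at most $1$. Choose the $U_g$ with the required sizes, split evenly between the sides if $K$ is bipartite, so that the total weight inside them is minimal.

Let $x\in U_g$, let $y\notin U_g$ lie on the same side as $x$, and let $U(y)$ be the set containing $y$. Exchanging $x$ and $y$ cannot decrease the weight, so
\[
w(x,U_g)\le w(x,U(y))+w(y,U_g).
\]
All the sets have size at most $n/t$, so averaging over $y$ gives $w(x,U_g)\le2/(t-1)\le3/t$.

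Choose $C$ uniformly among the sets of $s$ quiet colours. The expected count in (P1) is at most $2s/3$, so (P1) holds with high probability.

For each $g$, at most $d/10$ colours match more than $30|U_g|/t$ points of $U_g$ inside $U_g$. Choose $A_g$ uniformly from the remaining quiet colours that are still unused, of which there are at least $d/2$. Then split $U_g$ into parts at random. The expected counts in (P2) are at most $6p_g/t$ and $30p_g/t$, so (P2) holds with high probability.
\end{proof}

The colours in $C$ are the cover colours, and those in $A=\bigcup_gA_g$ are the absorbing colours. Assign two further quiet colours to each absorbing colour as its helpers. The other open colours are ordinary. Their number is
\[
m=d-s-3|A|+O(1)\ge n/3 .
\]
Number the blocks $(X_b,Y_b)$ for $1\le b\le Q$. A \emph{block edge} joins $X_b$ to $Y_b$ for some $b$. A set of edges is \emph{balanced} if it has equally many edge-ends in $X_b$ and in $Y_b$ for every $b$.

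Put each uncoloured non-block edge into a \emph{pool} independently with probability $\theta$. By the Chernoff bound we may assume the following.
\begin{enumerate}
\item[(P3)] Each point has $\theta(d-p)+o(n)$ pool edges. If two disjoint sets of points are joined by $e$ non-block edges of $K$, then they are joined by at least $\theta e-\eps n^2$ pool edges.
\end{enumerate}

For each $j\in A_g$ we now choose a set $S_j\subseteq U_g\cap V_j$ with equally many points in the two parts of each block. First omit $\sigma$ points from each part of $U_g$, in a cyclic pattern, so that each point is omitted for exactly $\sigma$ colours. Then omit the at most $20$ points outside $V_j$, and at most $20$ more to restore equality. Choosing the latter greedily, we can ensure that each point of $U_g$ is omitted for between $\sigma$ and $\sigma+100$ colours of $A_g$.

\subsection{Planting the switchers}

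\begin{step}\label{st:plant}
Using neither block edges nor pool edges, we can make all helper colours Hamiltonian, and give each $j\in A$ an $M_j$-acyclic perfect matching of $V_j\setminus S_j$, with the following property. Let $x_1,\dots,x_u$ be the points $x\in S_j\cap L$ with $M_j(x)\notin S_j$. For each $a<u$ there is a switcher with main colour $j$, using the helpers of $j$, that has one edge of colour $j$ on the path from $x_a$ and the other on the path from $x_{a+1}$. The clusters of these switchers are disjoint.
\end{step}

\begin{proof}
Let $B$ consist of the block edges, the pool edges and the currently coloured edges. Throughout this step, its maximum degree is at most $p_0+2\theta n+3|A|+O(1)\le n/1000$.

Fix $j$. By (P2), $1\le u\le n/t$. Start with the paths $x_aM_j(x_a)$. For $a=1,\dots,u-1$, apply Lemma~\ref{l:plant}, anchoring $b_1$ and $b_2$ at the current far ends of the paths from $x_a$ and $x_{a+1}$. Let $Z$ consist of $S_j\cup M_j(S_j)$, the earlier clusters for $j$, and the points missed by the three matchings. Then $|Z|\le38n/t+60\le n/100$. Each application extends two paths and leaves their far ends in $R\setminus S_j$. All three colours remain acyclic.

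Complete the helpers by Corollary~\ref{c:comp}. For $j$, apply the same corollary to the free points outside $S_j$. One of the new edges lies on the path ending at $x_1$, so no cycle contains all the new edges. Hence there is no cycle.
\end{proof}

\subsection{The ordinary colours}
Let $G_1$ be the graph of uncoloured edges that are neither block nor pool edges. In Step~\ref{st:plant}, each point received $3|A|-p+\sigma+O(1)$ coloured edges. So every degree in $G_1$ equals
\[
d-3|A|-\sigma-\theta(d-p)+o(n)=m-2\eps n+o(n).
\]

\begin{lemma}\label{l:approx}
There are edge-disjoint $M_i$-acyclic matchings $N_i\subseteq G_1[V_i]$, one for each ordinary colour $i$, such that each $N_i$ misses at most $20\eps n$ points and each point is missed by at most $20\eps n$ of the $N_i$.
\end{lemma}

\begin{proof}
Split the ordinary colours into $\ell=\lfloor m/\log^3n\rfloor$ groups whose sizes differ by at most one, and put $D=m/\ell$. Assign each edge of $G_1$ to a uniformly random group. With high probability, all degrees in the graph of each group lie between $(1-10\eps)D$ and $(1-\eps/2)D$.

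Call an edge \emph{unlucky} if its group contains a colour $i$ such that $V_i$ misses one of its ends. This has probability at most $2/\ell$. So with high probability each point has at most $\sqrt n$ unlucky edges.

A \emph{short $i$-cycle} alternates between $M_i$ and at most $1/\eps$ edges assigned to the group of $i$. Put $\Lambda=\sum_{1\le a\le1/\eps}(n/\ell)^a$, which is polylogarithmic in $n$. For each $i$, the expected number of short $i$-cycles is at most $\Lambda$. For each point, the expected number of short cycles through it, summed over all colours, is also at most $\Lambda$.

Cycles with disjoint sets of $G_1$-edges occur independently. So in either situation, the probability that $u$ such cycles occur is at most $\Lambda^u/u!$. Take $u=\lceil n^{1/3}\rceil$. With high probability, no colour has $\sqrt n$ vertex-disjoint short cycles, and each point lies on short cycles in at most $u$ groups, hence for at most $\sqrt n$ colours. Fix an assignment with all these properties.

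By Vizing's theorem, the graph of each group can be properly coloured with the colours of that group. By exchanging colours along alternating paths, we may assume that the class sizes within a group differ by at most one. Then each class misses at most $11\eps n$ points, and each point is missed by at most $3\eps n$ classes.

Delete from the class of $i$ its at most $2\eps n$ edges not contained in $V_i$; these edges are unlucky. Then delete one uniformly random edge of the class from each cycle that it forms with $M_i$. There are at most $\sqrt n+\eps n/2$ such cycles. In this last deletion, each point loses at most $\sqrt n+\eps m$ edges in expectation, and the colours are independent. So with high probability each point loses at most $2\eps n$ edges. The stated bounds follow.
\end{proof}

Call a colour $i$ \emph{prepared} if
\begin{itemize}
\item its current class is $M_i$-acyclic;
\item $X_b$ and $Y_b$ contain equally many free points, for every $b$; and
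\item for each $b<Q$, one of its paths, called a \emph{bridge}, has one end in block $b$ and the other in block $b+1$.
\end{itemize}
Suppose that $i$ is prepared, and that at each free point fewer than a quarter of the block edges to free points are coloured. Then Lemma~\ref{l:join} completes $i$ with uncoloured block edges. Every resulting cycle contains a new edge, and the new edges in each block lie on one cycle. By the bridges, these cycles coincide. So the completed class is $M_i$-Hamiltonian.

\begin{lemma}\label{l:prep}
Let $f\ge\theta p/2$, and let $i$ be a colour with an $M_i$-acyclic class and free set $F$. Suppose that
\begin{itemize}
\item each part contains at least $f$ points of $F$;
\item each point sends at most $f/50$ coloured block edges to $F$;
\item $\delta:=\sum_b\bigl||F\cap X_b|-|F\cap Y_b|\bigr|\le50Q\eps n$; and
\item at most $30Q\eps n^2$ pool edges are coloured.
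\end{itemize}
Let $Z$ be a set of at most $\eps n$ points. Then we can prepare $i$ by adding at most $\delta/2+2Q$ uncoloured pool or block edges, none of which meets a path with an end in $Z$.
\end{lemma}

\begin{proof}
Consider disjoint sets $W\subseteq F\cap L$ and $W'\subseteq F\cap R$ of size at least $f/5$. If at least half of the pairs between them are non-block edges, then (P3) gives $\Omega(n^2)$ uncoloured pool edges between them. Otherwise there are at least $(1/2-1/10)|W||W'|$ uncoloured block edges between them. In either case, one of these edges joins two different paths.

Call a free point \emph{usable} if its path is not one of the chosen bridges and has no end in $Z$. Throughout the process, each part has at least $f/2$ usable points.

To build the $b$th bridge, take the usable points of $X_b$ and of $Y_{b+1}$. Apply the observation above to the two sets formed by the opposite ends of their paths.

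After building the bridges, call the excess of free points in a part over the other part of its block the \emph{surplus} of that part. The total surplus is even and at most $\delta+2Q$. If $K$ is bipartite, it is divided equally between the sides. So while it is positive, we can reduce it by two with an edge between usable points. We use two parts with a surplus or, if $K$ is complete, possibly a single part with surplus at least two.
\end{proof}

We apply this lemma to at most $n$ colours, and pool edges are used in no other way before the pieces of Step~\ref{st:cover} are coloured. So its last hypothesis will always hold.

\begin{step}\label{st:ord}
We can make all ordinary colours Hamiltonian so that each point has at most $3\theta n$ coloured block edges and at most $4\theta n$ uncoloured non-block edges.
\end{step}

\begin{proof}
Treat the ordinary colours in turn. For colour $i$, discard each edge of $N_i$ independently with probability $\theta$, and colour the other edges of $N_i$. Let $F_i$ be the resulting free set. With high probability, the following hold throughout.
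\begin{itemize}
\item Each point lies in at most $2\theta n$ of the sets $F_i$.
\item Each part contains $\theta p\pm22\eps n$ points of $F_i$.
\item Each point sends at most $3\theta^2n+21\eps n\le\theta p/100$ previously coloured block edges to $F_i$.
\end{itemize}
For the last statement, note that colour $i$ will only use block edges inside $F_i$. So, by the first statement, the previously coloured block edges form a graph of maximum degree at most $3\theta n$. This graph is determined before we sample from $N_i$, so the Chernoff bound applies.

Prepare $i$ by Lemma~\ref{l:prep} with $f=\theta p/2$ and $Z=\emptyset$. Each part retains at least $\theta p/2$ free points, so we can complete $i$ with block edges. At the end, each point has at most $2\theta n+1$ uncoloured edges in $G_1$ and at most $\theta n+o(n)$ in the pool.
\end{proof}

\subsection{The cover colours}

\begin{step}\label{st:cover}
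We can make all cover colours Hamiltonian so that every non-block edge is coloured.
\end{step}

\begin{proof}
Throughout this step, each point has at most $3\theta n+s\le2\mu n$ coloured block edges. Say that $x$ is \emph{barred} from $i\in C$ if $x\notin V_i$, or if $x$ or $M_i(x)$ is covered by the current class of $i$.

First prepare each cover colour by Lemma~\ref{l:prep}. Take $f=p/2$, and let $Z$ be the set of points already barred from at least $\sqrt n$ colours. Cover colours are quiet, so each receives $O(1)$ edges, and $|Z|=O(\sqrt n)$. Afterwards, each point is barred from at most $\sqrt n+2$ colours.

Let $H$ be the graph of uncoloured non-block edges. Every colour class, including its original edges $H_i$, is now balanced. So are $K$ and each single block edge. Hence $H$ is balanced.

For each $b$, pair the edge-ends of $H$ in $X_b$ with those in $Y_b$. This arranges $H$ into cyclic sequences of oriented edges, in which each edge starts in the part opposite to the one where its predecessor ends. A sequence with more than $2Q$ edges has two edges starting in the same part, and splits there into two such sequences. Thus $H$ can be partitioned into balanced \emph{pieces} with at most $2Q$ edges each.

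Call a pair of points \emph{heavy} if it lies in $M_i$ for more than $s/(100Q^2)$ colours $i\in C$. Each point is in $O(1)$ heavy pairs. Two edges \emph{conflict} if they meet, if they are joined by a heavy pair, or if both are heavy. Each edge conflicts with $O(n)$ others.

Choose the partition into pieces with the fewest conflicts inside pieces. We claim that there are none. Suppose that $e$ has a conflict inside its piece $\Psi$. By (P3), $H$ has $\Omega(n^2)$ edges $e'$ joining the same parts as $e$. Only $O(n)$ of them lie in $\Psi$, conflict with an edge of $\Psi$, or share a piece with an edge conflicting with $e$. Exchanging $e$ with any other such $e'$ keeps all pieces balanced and reduces the number of conflicts, a contradiction.

So each piece is a matching whose points span at most one heavy pair, and such a pair is one of its edges. By (P1), at least
\[
s-\frac{3s}{4}-8Q^2\cdot\frac{s}{100Q^2}=0.17s
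\]
cover colours $i$ have no edge of $M_i$ inside its point set. Call such a colour \emph{admissible} for the piece if no point of the piece is barred from it. Giving a piece an admissible colour creates only new paths with three edges, so this colour stays prepared.

Colour the pieces in turn, each with a uniformly random admissible colour. Stop if some point is barred from more than $200\theta n$ colours. Until then, each piece has at least $s/10$ admissible colours.

A point $y$ becomes barred from $i$ only when a piece containing $y$ or $M_i(y)$ receives colour $i$. The conditional probabilities that the successive pieces bar $y$ from a new colour therefore sum to at most
\[
s\cdot2\cdot4\theta n\cdot\frac{10}{s}=80\theta n.
\]
So with high probability the process never stops early. Similarly, with high probability each colour receives at most $40\theta n^2/s$ pieces, and these cover at most $p/100$ points.

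Each cover colour is thus prepared and has at least $0.98p$ free points in each part. We complete these colours in turn with block edges.
\end{proof}

\subsection{The absorbing colours}

\begin{step}\label{st:abs}
We can give the remaining edges absorbing colours so as to obtain a $1$-factorisation in which no edge of colour $j$ joins two points $x,y\in S_j$ with both $(x,j)$ and $(y,j)$ bad.
\end{step}

\begin{proof}
Every colour outside $A$ is now a perfect matching, and only block edges are uncoloured. Hence the number of uncoloured edges at $x\in U_g$ equals the number of $j\in A_g$ with $x\in S_j$.

For a block $(X,Y)$ in $U_g$, form the tripartite graph on $X,Y,A_g$ consisting of the uncoloured edges and the pairs $xj$ with $x\in S_j$. Each vertex has the same number of neighbours in the two other classes, and this number is at least $p_g-\sigma-100$. A triangle $xyj$ corresponds to giving $xy$ the colour $j$.

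Cover the edges $xj$ with $(x,j)$ bad by edge-disjoint triangles $xyj$, one at a time. Each time, choose $y$ so that $(y,j)$ is not bad and $y$ has been chosen fewer than $\sqrt\beta p$ times. By (P2), at most $3\sqrt\beta p$ points violate the last condition. The other requirements exclude at most $2\sigma+3\beta p+\sqrt\beta p+O(1)$ points, so a choice always exists.

After deleting these triangles, each vertex still has equally many neighbours in the two other classes, and at least
\[
p_g-\sigma-2\beta p-\sqrt\beta p-O(1)\ge0.99p_g
\]
in each. Theorem~\ref{t:tri} completes the colouring.
\end{proof}

\begin{step}
By flipping switchers, we can make every absorbing colour Hamiltonian while keeping all other open colours Hamiltonian.
\end{step}

\begin{proof}
Fix $j\in A$, and consider a cycle formed by $M_j$ and the class of $j$. The matching from Step~\ref{st:plant} is acyclic, so the cycle contains an edge coloured in Step~\ref{st:abs}. One end $x$ of this edge has $(x,j)$ not bad, and so $M_j(x)\notin S_j$.

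The path from $x$ built in Step~\ref{st:plant} therefore has more than one edge. Both of its ends lie in $S_j$ and have their $M_j$-partners outside $S_j$, and at least one of them lies in $L$. So every cycle of colour $j$ contains one of $x_1,\dots,x_u$.

For $a=1,\dots,u-1$, flip the $a$th switcher if its two edges of colour $j$ currently lie on different cycles. Each flip merges two cycles of colour $j$ and is safe for the helpers. After the $a$th stage, $x_a$ and $x_{a+1}$ lie on the same cycle, and they remain so. Thus a single cycle is left.
\end{proof}

This completes the proof of Lemma~\ref{l:ext}, and hence of Theorem~\ref{t:main}.

\section{Applications and sharpness}\label{s:app}

\begin{proof}[Proof of Theorem~\ref{t:char}]
Since $G$ has more than $k$ vertices, we have $ck>10$. A closed trail using a separating transition at $v$ cannot use any other edge at $v$. So the condition is necessary.

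Conversely, delete the two edges of a non-separating transition. The remaining graph is connected, and each vertex has at least $k-2$ distinct neighbours in the underlying graph. Its diameter is therefore at most $3|V(G)|/(k-1)\le ck-1$. A shortest path between the ends of one deleted edge, together with that edge, is a bypass of length at most $ck$. Now apply Theorem~\ref{t:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fam}]
In both cases we find bypasses of length four.

Consider a transition at $v$ in an abelian Cayley graph or digraph, whose edges join $v$ to $v+g$ and to $v+g'$. Choose a generator $h\notin\{\pm g,\pm g'\}$. The square on $v,\ v+g,\ v+g+h,\ v+h$ is a bypass.

Now consider a transition at a vertex $e$ of the line digraph of a loopless digraph, and let $e\to f$ be its outgoing arc. Choose an arc $e'\ne e$ with the same head as $e$, and an arc $f'\ne f$ with the same tail as $f$. Then $e\to f\leftarrow e'\to f'\leftarrow e$ is a bypass.

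The Kautz digraph of degree $k$ and diameter $D$ is the $(D-1)$st iterated line digraph of the complete symmetric digraph on $k+1$ vertices. For $D=1$, it has a Hamilton decomposition by Tillson's theorem \cite{T}, which covers all orders other than $4$ and $6$. For $D=2$, we use the first item, since the complete symmetric digraph is a Cayley digraph of $\mathbb Z_{k+1}$. For $D\ge3$, we use the second item.
\end{proof}

We finish with the extremal example, a ring of small edge cuts (compare \cite{BMS}). Let $k\ge3$, and take $2k$ copies of $K_{2k+1}$, indexed by $\mathbb Z_{2k}$. In the $i$th copy, delete the edges of a path $a_iv_ib_i$, and join $v_i$ to $a_{i+1}$ and $b_{i+1}$. The result is a simple $2k$-regular graph on $2k(2k+1)$ vertices.

Let $e_i$ be the transition formed by the two new edges at $v_i$. It has a bypass of length $6k$ around the ring, and every other transition is bypassed by a triangle. In particular, no transition is separating. However, splitting off any two of the $e_i$ disconnects the graph, so an Euler tour uses at most one of them. There are $2k$ such transitions, whereas a perfect set would have only $2k-1$ tours.

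\section{Open problems}\label{s:open}

The last example belongs to a general family of obstructions. Suppose that splitting off a set $\mathcal T$ of pairwise disjoint transitions leaves $\omega$ components. Every Euler tour must avoid at least $\omega-1$ members of $\mathcal T$, so a perfect set can exist only if $d(\omega-1)\le(d-1)|\mathcal T|$. Jackson \cite{J} showed that this condition is sufficient for $4$-regular graphs. To our knowledge, the question for higher degrees also goes back to him.

\begin{prob}
Is this condition sufficient for all $2k$-regular graphs, at least when $k$ is large?
\end{prob}

A positive answer would give a perfect set in every $6$-edge-connected regular graph of large even degree. In our proof, short bypasses are needed only in Claim~\ref{cl:team}, to find a colour that meets no pinned transition along the bypass. The following would be a natural first step towards removing them.

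\begin{prob}
Is there a constant $\lambda$ such that every $\lambda$-edge-connected regular graph of even degree, and every $\lambda$-arc-strong regular digraph, has a perfect set of Euler tours?
\end{prob}

\end{document}
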